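\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{mainthm}{Main theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\tdeg}{tdeg}
\DeclareMathOperator{\Hur}{Hur}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\Frac}{Frac}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\Mgn}{\mathcal{M}_{g,n}}
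\newcommand{\Mbar}{\overline{\mathcal{M}}_{g,n}}
\newcommand{\HH}{\Hur_g(d,\mathbf{m})}
\newcommand{\SC}{\overline{\mathcal{H}}_g(d,\mathbf{m})}

\title{The closure of double ramification and Hurwitz loci via a degree formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider loci of pointed curves admitting a degree $d$ map to $\PP^1$ with
arbitrary incidence and ramification conditions at the marked points. They
include double ramification loci and gonality loci. We show that a stable curve
lies in the closure of such a locus if and only if its normalization admits a
map to a tree of lines satisfying one explicit inequality. This extends
Benirschke's theorem on double ramification loci over $\mathbb C$.

The criterion holds in characteristic zero and in characteristic $p>d$. For
every prime $p\le d$ it is still sufficient, for separable maps, but it is not
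necessary in large genus. We also construct a smooth modular compactification of
every double ramification locus over $\ZZ[1/d!]$, with normal crossing boundary.
\end{abstract}

\maketitle

\section{Introduction}

Let $2g-2+n>0$. A non-zero vector $\mu\in\ZZ^n$ with sum zero defines the
\emph{double ramification locus}
\[
\DR_g(\mu):=\Big\{(X,\bx)\,:\,\cO_X\Big(\sum\mu_ix_i\Big)\simeq\cO_X\Big\}
\subseteq\Mgn .
\]
Over $\mathbb C$, Benirschke \cite{Ben} determined its closure in $\Mbar$, in the
spirit of the theorem of \cite{BCGGM} on strata of differentials. His criterion
asks for a level graph and a rational function on each component, subject to
conditions at the nodes and the vanishing of an evaluation morphism on each
level. Unlike the description by admissible covers \cite{HM}, it involves only
the stable curve itself. The proof uses periods of exact differentials. It is
therefore tied to characteristic zero, and it needs one fiber of the map, the
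polar divisor, to be completely marked. In \cite[\S5]{Ben} he notes that other
ramification profiles can be treated when the poles are marked, and expresses
doubt that a criterion on the stable curve exists in general.

We give such a criterion without assuming that any fiber is completely marked,
and we determine the characteristics in which it holds.

Throughout, $k$ is an algebraically closed field of characteristic $p\ge0$. Fix
$d\geq1$ and a datum $\mathbf m$ consisting of positive integers $m_1,\dots,m_n$
and a partition $\{1,\dots,n\}=I_1\sqcup\dots\sqcup I_r$ with
$\sum_{i\in I_j}m_i\le d$ for all $j$. The \emph{Hurwitz locus}
$\HH\subseteq\Mgn$ is the constructible set of curves admitting a separable map
$\varphi:X\to\PP^1$ of degree $d$ such that, for some distinct points
$b_1,\dots,b_r$,
\[
\varphi(x_i)=b_j,\qquad \mult_{x_i}\varphi=m_i\qquad(i\in I_j).
\]
For $n=0$ this is the locus of $d$-gonal curves, and for $n=1$, $m_1=d$ it is a
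locus of Weierstrass points. Two blocks, each of weight $d$, give $\DR_g(\mu)$
with $m_i=|\mu_i|$, provided $p$ does not divide all $\mu_i$. An entry $\mu_i=0$
is encoded by a block $\{i\}$ with $m_i=1$. The resulting locus is dense in
$\DR_g(\mu)$, see Section~\ref{sec:proof}.

\subsection*{Twistable maps}
Let $(X,\bx)$ be a connected nodal pointed curve over $k$, and write $X_v$ for the
normalizations of its irreducible components. A \emph{tree of lines} is a
connected nodal curve of arithmetic genus zero.

\begin{definition}
A \emph{twistable map} $f$ on $(X,\bx)$ consists of a tree of lines $T$ with
distinct smooth points $b_1,\dots,b_r$ and, for each $v$, a non-constant map
$f_v:X_v\to T_v$ to a component $T_v$ of $T$. It is \emph{separable} if every
$f_v$ is.
\end{definition}

No compatibility at nodes or marked points is required. Let $\rho_v:T\to T_v$ be
the contraction of all other components. If $Y$ is a point of $T$, or a component
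other than $T_v$, we say that $q\in X_v$ \emph{points to} $Y$ if
$f(q)=\rho_v(Y)$.

\subsection*{The total degree of a twistable map}
For $i\in I_j$ let $a_i=\mult_{x_i}f$ if $x_i$ points to $b_j$, and $a_i=0$
otherwise. For a node $e$ with branches $q\in X_v$ and $q'\in X_{v'}$, let
$a_e=\mult_qf$ if $T_v\neq T_{v'}$ and $q$ points to $T_{v'}$, and $a_e=0$
otherwise. Define $a_e'$ symmetrically. We set
\[
\delta_{x_i}:=\max(m_i-a_i,0),\qquad
\delta_e:=\begin{cases}
1&\text{if }a_e=a_e'=0\text{ and }f(q)\neq f(q'),\\
-\min(a_e,a_e')&\text{otherwise,}
\end{cases}
\]
and define the \emph{total degree}
\begin{equation}\label{eq:tdeg}
\tdeg f:=\sum_v\deg f_v+\sum_e\delta_e+\sum_i\delta_{x_i}.
\end{equation}

\begin{mainthm}
For a stable pointed curve $(X,\bx)$ of genus $g$ over $k$, consider the following
conditions.
\begin{enumerate}
\item There is a separable twistable map $f$ on $(X,\bx)$ with $\tdeg f\le d$.
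\item $(X,\bx)$ lies in the closure of $\HH_k$ in $\Mbar\otimes k$.
\item $(X,\bx)$ lies in the closure of $\HH_{\QQ}$ in $\Mbar$ over $\ZZ$.
\item There is a twistable map $f$ on $(X,\bx)$ with $\tdeg f\le d$.
\end{enumerate}
In every characteristic $(1)\Rightarrow(2)\Rightarrow(3)\Rightarrow(4)$. If $p=0$
or $p>d$, the four conditions are equivalent.

This range is optimal for every $(d,\mathbf m)$. If $0<p\le d$ and $g$ is
sufficiently large, some curve satisfies $(2)$ but not $(1)$. If moreover $p\geq3$
or $d\geq4$, some curve satisfies $(4)$ but not $(3)$.
\end{mainthm}

For double ramification loci, the inequality $\tdeg f\le d$ unpacks into the level
graph and the evaluation conditions of \cite{Ben}, see Proposition~\ref{prop:DR}.
So we recover that theorem and extend it to $p>d$. For $n=0$ we find that the
gonality of an arbitrary stable curve is the minimum of \eqref{eq:tdeg}. We also
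prove a version of the criterion with prescribed thicknesses of the nodes
(Theorem~\ref{thm:metric}). For $0<p\le d$ we do not obtain an exact description of
the closure. We show that it then contains dual graphs which do not occur in
characteristic zero.

Benirschke also asks for a smooth modular compactification of $\DR_g(\mu)$
\cite[\S1]{Ben}. The smooth compactifications of Hurwitz spaces in \cite{ACV,BDG}
fix the entire ramification profile, while the profile varies on $\DR_g(\mu)$.

\begin{theorem}\label{thm:cpt}
The stack $\SC$ of stable covers (Definition~\ref{def:cover}) is a smooth proper
Deligne--Mumford stack over $\ZZ[1/d!]$, and its boundary is a relative normal
crossing divisor. In each characteristic, its image in $\Mbar$ is the closure of
$\HH$. If $(d,\mathbf m)$ comes from $\mu$, its interior is $\DR_g(\mu)$.
\end{theorem}

\subsection*{Earlier work}
Gonality criteria on the stable curve were known for special dual graphs. See
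\cite[Thm.~5]{HM}, the theory of limit linear series on curves of compact type
\cite{EH}, and the work of Coelho and Sercio, who give general bounds \cite{CS1}
and treat two-component curves that have one node or gonality at most three
\cite{CS2}. For arbitrary graphs the closest result is due to Luo and Manjunath
\cite{LM}. In characteristic zero they decide whether a given limit $g^1_d$ on a
saturated metrized complex is smoothable, using maps to trees and the lifting
theorem of \cite{ABBR}. Their data include a pencil at every point of every edge.
In \eqref{eq:tdeg} the inserted components and the edge lengths are replaced by
the integers $\delta_e$.

\subsection*{Outline of the proof}
Take a map to $\PP^1$ on the generic fiber of a smoothing of $X$. In
Section~\ref{sec:red} we count the points of a fiber of this map that specialize to
a given $x\in X$. The count is governed by one integer, the surplus at $x$. For
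discs this notion is due to Rivera-Letelier and Faber \cite{RL,Fab}. We use it for
annuli too, where it can be negative, and show that it is at least $\delta_x$. In
Section~\ref{sec:smooth} we write down local maps attaining these bounds and glue
them by formal patching, a technique used for lifting covers in \cite{HS,Liu03}.
Section~\ref{sec:insep} contains the counterexamples for $p\le d$, and the Main
theorem follows in Section~\ref{sec:proof}. Theorem~\ref{thm:cpt} is proved in
Section~\ref{sec:covers}, with a stability condition modeled on Liu's stable
reduction of finite covers \cite{Liu06}.

\section{Reducing a map to a twistable map}\label{sec:red}

\subsection*{Virtual fibers}
Let $f$ be a twistable map, and put $\delta_x=0$ at unmarked smooth points $x$. For
$x\in X$ and a smooth point $b\in T$ let
\[
N_x(b):=\delta_x+\sum_q\mult_qf,
\]
where $q$ runs over the branches at $x$ that point to $b$.

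\begin{lemma}\label{lem:virtual}
We have $\sum_xN_x(b)=\tdeg f$ and $N_x(b)\ge0$. Moreover $N_{x_i}(b_j)\geq m_i$
for $i\in I_j$, and $\deg f_v\le\tdeg f$ for all $v$.
\end{lemma}

\begin{proof}
The points of $X_v$ pointing to $b$ form a fiber of $f_v$, which gives the sum. If
$\delta_x<0$, then $x$ is a node and each branch points to the target line of the
other. In that case at least one branch points to $b$, so $N_x(b)\ge0$. The third
claim is the inequality $\delta_{x_i}+a_i\geq m_i$. For the last claim take $b$
general in $T_v$.
\end{proof}

\subsection*{Lengths}
Suppose that the nodes $e$ of $X$ have lengths $\ell_e\in\QQ_{>0}$, and that the
nodes of $T$ have positive rational lengths as well. For a node $e$ with branches
$q\in X_v$, $q'\in X_{v'}$, let $D$ be the sum of the lengths of the nodes between
$T_v$ and $T_{v'}$. Write $\lambda=D/\ell_e$, $a=a_e$ and $a'=a'_e$. We call an
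integer $\sigma\ge-\min(a,a')$ \emph{allowed} if
\begin{align}
&-\sigma<\lambda<\sigma+a+a',\quad\text{or}\label{eq:open}\\
&-\sigma=\lambda=a=a',\ \text{ with }f(q)=f(q')\text{ in case }\lambda=0.
\label{eq:closed}
\end{align}
Let $\delta_e^\ell$ be the least allowed integer. We define $\tdeg_\ell f$ by
replacing $\delta_e$ with $\delta^\ell_e$ in \eqref{eq:tdeg}.

\begin{lemma}\label{lem:lengths}
For any lengths on $T$ we have $\tdeg f=\min_\ell\tdeg_\ell f$.
\end{lemma}

\begin{proof}
We treat each node separately. If $T_v=T_{v'}$, then $\lambda=a=a'=0$ and
$\delta^\ell_e=\delta_e$. Otherwise $\lambda$ takes every positive rational value
as $\ell_e$ varies. If $a\neq a'$, then $-\min(a,a')$ is allowed for $\lambda$
strictly between $a$ and $a'$. If $a=a'>0$, it is allowed for $\lambda=a$. If
$a=a'=0$, then $\delta_e=1$. Here $0$ is never allowed, and $1$ is allowed for
$\lambda<1$.
\end{proof}

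\subsection*{The surplus}
Let $R$ be a complete discrete valuation ring with residue field $k$, uniformizer
$\pi$ and fraction field $K$. We extend its valuation to
$\val:\overline K^\times\to\QQ$, and we freely replace $K$ by finite extensions.
A \emph{smoothing} of $X$ is a nodal pointed curve $\cX$ over $R$ with special fiber
$(X,\bx)$ and smooth generic fiber. Its complete local ring at $x\in X$ is
\begin{equation}\label{eq:Ax}
A_x=R[[z]]\qquad\text{or}\qquad A_x=R[[z,z']]/(zz'-t),
\end{equation}
and $\val t$ is the \emph{thickness} of the node. By Weierstrass preparation for
discs and annuli, a non-zero $F\in\Frac A_x$ can be written, after extending $K$,
as
\begin{equation}\label{eq:weier}
F=cE\,\frac{\prod_{i=1}^Z(z-\alpha_i)}{\prod_{j=1}^P(z-\beta_j)}
\qquad\text{or}\qquad
F=cE\,z^{h}\,\frac{\prod_{i=1}^Z(1-\alpha_i/z)}{\prod_{j=1}^P(1-\beta_j/z)},
\end{equation}
respectively. Here $c\in K^\times$, $E\in A_x^\times$, $h\in\ZZ$, and the
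$\alpha_i$, $\beta_j$ are the zeros and poles of $F$. They have positive valuation,
which is less than $\val t$ in the nodal case. On each branch at $x$, a suitable
scalar multiple of $F$ has a non-zero reduction. Its order is $Z-P$ in the smooth
case. In the nodal case the two orders are $h$ and $Z-P-h$. In both cases
\begin{equation}\label{eq:arg}
Z-P=\text{the sum of the orders of the reductions of $F$ on the branches at }x.
\end{equation}

Now let $\cT$ be a smoothing of $(T,b_1,\dots,b_r)$, with generic fiber $\PP^1_K$.
Contracting all components except $T_v$ gives a smooth model
$\cT_v\simeq\PP^1_R$ and a reduction map $r_v:\PP^1(\overline K)\to T_v$. We say
that $\varphi:\cX_K\to\PP^1_K$ \emph{reduces to} $f$ if, for every $v$, the
rational map $\cX\dashrightarrow\cT_v$ restricts to $f_v$ on $X_v$. For
$b\in\PP^1(\overline K)$, let $n_x(b)$ be the number of points of
$\varphi^{-1}(b)$ specializing to $x$, counted with multiplicity.

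\begin{lemma}\label{lem:surplus}
Suppose $\varphi$ reduces to $f$. For each $x\in X$ there is an integer $\sigma_x$,
the \emph{surplus}, such that for all $b$
\[
n_x(b)=\sigma_x+\sum_q\mult_qf,
\]
where the sum is over the branches $q\in X_v$ at $x$ with $f(q)=r_v(b)$.
Consequently
\begin{equation}\label{eq:degree}
\deg\varphi=\sum_v\deg f_v+\sum_x\sigma_x.
\end{equation}
\end{lemma}

\begin{proof}
Let $u$ be a function on $\PP^1$ with divisor $b-b'$. On $T_v$, a scalar multiple
of $u$ reduces to a function with divisor $r_v(b)-r_v(b')$. By \eqref{eq:arg} for
$F=u\circ\varphi$, the difference $n_x(b)-\sum_q\mult_qf$ is the same for $b$ and
$b'$. Summing over $x$ gives \eqref{eq:degree}.
\end{proof}

At a node with branches $q\in X_v$, $q'\in X_{v'}$ we use an \emph{adapted
coordinate} $u$. This is a coordinate on $\cT_v$ whose pole and zero specialize in
$\cT$ to general points of $T_v$ and of $T_{v'}$, respectively. Take the thicknesses
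of $\cT$ as lengths on $T$. Then $u/s$ is a coordinate on $\cT_{v'}$ for some $s$
with $\val s=D$, and we take $s=1$ if $T_v=T_{v'}$. Writing a bar for reduction, the
definition of $a$ and $a'$ gives
\begin{equation}\label{eq:adapted}
\ord_q(\bar u\circ f_v)=a,\qquad \ord_{q'}(\overline{u/s}\circ f_{v'})=-a'.
\end{equation}
By Lemma~\ref{lem:surplus}, the numbers of zeros and poles of $u\circ\varphi$
specializing to the node $e$ are
\begin{equation}\label{eq:ZP}
Z=\sigma_e+a,\qquad P=\sigma_e+a'.
\end{equation}

\begin{proposition}\label{prop:nec}
Let $\cX$ be a smoothing of $(X,\bx)$ with thicknesses $\ell$ and with geometric
generic fiber in $\HH$. Then there is a twistable map $f$, with lengths on $T$, such
that $\tdeg_\ell f\le d$.
\end{proposition}

\begin{proof}
We may assume that the map $\varphi$ is defined over $K$. The valuation along $X_v$
restricts to a valuation of $K(\PP^1)$ whose residue field is transcendental over
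$k$. After extending $K$, it is the Gauss valuation of a coordinate $u_v$. Let $\cT$
be the stable model of $\PP^1_K$ marked by the $b_j$ and by all points
$u_v=0,1,\infty$. Then $\varphi$ reduces to a twistable map $f$ to the special fiber
of $\cT$. By \eqref{eq:degree} it suffices to bound each surplus from below.

If $x\in X_v$ is a smooth point of $X$, choose $b$ with $r_v(b)\neq f(x)$. Then
$\sigma_x=n_x(b)\ge0$. For $i\in I_j$ we also have
$m_i\le n_{x_i}(b_j)=\sigma_{x_i}+a_i$. So $\sigma_x\ge\delta_x$ at all smooth
points.

At a node we show that $\sigma=\sigma_e$ is allowed. By \eqref{eq:ZP} we have
$\sigma\ge-\min(a,a')$. Factor $F=u\circ\varphi$ as in \eqref{eq:weier}, with $u$
adapted. On the branch $q$ we read off that $\val c=0$ and $h=a$. Substituting
$z=t/z'$ and using $a-Z+P=a'$, we read off on the branch $q'$ that
\[
D=a'\ell_e+\sum_i\val\alpha_i-\sum_j\val\beta_j .
\]
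If $Z+P>0$ this gives $a'-P<\lambda<a'+Z$, which is \eqref{eq:open}. If $Z=P=0$ it
gives $-\sigma=\lambda=a=a'$. If in addition $\lambda=0$, then $T_v=T_{v'}$ and $F$
is a unit of $A_e$, so $f(q)=f(q')$. This is \eqref{eq:closed}.
\end{proof}

\section{Smoothing a twistable map}\label{sec:smooth}

In this section $(X,\bx)$ need not be stable, and $R$ is any complete discrete
valuation ring with residue field $k$.

\begin{proposition}\label{prop:suff}
Let $f$ be a separable twistable map on $(X,\bx)$, with lengths such that
$\tdeg_\ell f\le d$. Over a finite extension of $R$ there are a smoothing $\cX$ with
thicknesses $\ell$ and a separable map $\varphi:\cX_K\to\PP^1_K$ of degree $d$ which
reduces to $f$ and satisfies $\varphi(x_i)=b_j$, $\mult_{x_i}\varphi=m_i$ for
$i\in I_j$.
\end{proposition}

\begin{proof}
Choose a smoothing $\cT$ of $(T,b_1,\dots,b_r)$ with the given lengths as
thicknesses. Fix a coordinate $u_0$ on $\PP^1_K$, and for each $v$ a coordinate
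$u_v$ on $\cT_v$ with the same pole, so that $u_0=c_v+s_vu_v$ with $c_v,s_v\in K$.
Put $g_v=\bar u_v\circ f_v$. Let $S\subset X$ be a finite set containing the nodes,
the marked points, the poles and ramification points of all $g_v$, and one unmarked
smooth point $x_0$.

\emph{Step 1: Local maps.} For each $x\in S$ we construct a ring $A_x$ as in
\eqref{eq:Ax}, lifting $\widehat\cO_{X,x}$, and a point
$\varphi_x\in\PP^1(\Frac A_x)$ that reduces to $f$ on each branch.

Let $x\in X_v$ be a smooth point of $X$, and let $u$ be a coordinate on $\cT_v$ whose
pole does not reduce to $f(x)$. If $x=x_i$ with $i\in I_j$, we choose $u$ vanishing
at $b_j$ and put $m=m_i$, $a=a_i$. Otherwise we choose $u$ with
$\bar u(f(x))\neq0$ and put $a=0$. In that case we put $m=d-\tdeg_\ell f$ if $x=x_0$,
and $m=0$ if not. Write $\bar u\circ f_v=z^a\bar U$, lift $\bar U$ to a unit
$U\in R[[z]]$, and set
\begin{equation}\label{eq:disc}
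u\circ\varphi_x=z^m(z-\pi)^{a-m}\,U(z).
\end{equation}
This has the required reduction. It has order exactly $m$ at $z=0$, and it has
$\max(m-a,0)$ poles.

Let $x=e$ be a node, with adapted coordinate $u$. By \eqref{eq:adapted} there are
units $U\in R[[z]]$ and $V\in R[[z']]$ with $\bar u\circ f_v=z^a\bar U$ and
$\overline{u/s}\circ f_{v'}=z'^{-a'}\bar V$. Put $Z=\delta_e^\ell+a\geq0$ and
$P=\delta_e^\ell+a'\geq0$, and set
\begin{equation}\label{eq:annulus}
u\circ\varphi_e=z^a\,\frac{U(z)V(z')}{V(0)}\,
\frac{(1+\alpha/z)^Z}{(1+\beta/z)^P},\qquad zz'=t,
\end{equation}
where $\val t=\ell_e$, and $\alpha\ne\beta$ have valuations in $(0,\ell_e)$. This
function has $P$ poles, and on the first branch it reduces to $z^a\bar U$. On the
second branch, $(u/s)\circ\varphi_e$ reduces to $z'^{-a'}\bar V$ provided that
\begin{equation}\label{eq:match}
\frac{t^{a'}\alpha^Z\,U(0)}{s\,\beta^P\,V(0)}\equiv1\pmod\pi .
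\end{equation}
This can be arranged after extending $K$. In case \eqref{eq:open} we have
$-P\ell_e<D-a'\ell_e<Z\ell_e$. So we can choose $\val\alpha$ and $\val\beta$ to make
the left side a unit, and then multiply $\alpha$ or $\beta$ by a suitable unit. In
case \eqref{eq:closed} we have $Z=P=0$. If $a'>0$, we solve \eqref{eq:match} for $t$,
and $\val t=D/a'=\ell_e$. If $a'=0$, then $s=1$ and \eqref{eq:match} says
$f(q)=f(q')$.

\emph{Step 2: Gluing the curve.} The map $g_v:X_v\setminus S\to\mathbb A^1_k$ is
\'etale. It lifts uniquely to an \'etale map from an affine $\pi$-adic formal scheme
$\operatorname{Spf}O_v$ to the formal affine line over $R$, given by an element
$G_v\in O_v$. For a branch $q\in X_v$ at $x\in S$ with coordinate $z$, let $B_q$ be
the $\pi$-adic completion of $R[[z]][1/z]$. It is a discrete valuation ring with
residue field $k((z))$, and it contains $A_x$. By Step 1, the element
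$u_v\circ\varphi_x\in B_q$ reduces to the expansion of $g_v$ at $q$. By
\'etaleness, expansion at $q$ lifts to a unique homomorphism
\[
\theta_q:O_v\to B_q\qquad\text{with}\qquad\theta_q(G_v)=u_v\circ\varphi_x .
\]
It extends to all non-empty open subsets of $\operatorname{Spf}O_v$, because
functions with non-zero reduction map to units.

Let $j_v$ be the inclusion of $X_v\setminus S$ in $X$. Let $\cO_N$ be the kernel of
the difference map of sheaves on $X$
\begin{equation}\label{eq:patch}
\bigoplus_vj_{v*}\widetilde{O_v/\pi^N}\ \oplus\ \bigoplus_{x\in S}A_x/\pi^N
\ \longrightarrow\ \bigoplus_qB_q/\pi^N,
\end{equation}
where $A_x$ and $B_q$ are skyscraper sheaves. For $N=1$ the kernel is $\cO_X$, and
the map is surjective by weak approximation. Hence it is surjective for all $N$. All
its terms are flat over $R/\pi^N$, so $\cO_N$ is flat and
$\cO_{N+1}/\pi^N=\cO_N$. The ringed spaces $(X,\cO_N)$ thus form a formal
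deformation of $X$. An ample line bundle lifts to it, so by Grothendieck's existence
theorem it comes from a projective curve $\cX$ over $R$. The maps
$\widehat\cO_{\cX,x}\to A_x$ are isomorphisms modulo $\pi$, hence isomorphisms by
flatness. With the marked sections $z=0$, the curve $\cX$ is a smoothing with
thicknesses $\ell$.

\emph{Step 3: Gluing the map.} The domain $A_x$ is finite over $R[[y]]$, where $y=z$
or $y=z+z'$. So every non-zero element of $A_x$ divides a non-zero element of
$R[[y]]$. Hence there are $M\geq0$ and $h_x\in R[[y]]$ with $\bar h_x\ne0$ such that
\[
\pi^M(u_0\circ\varphi_x)\in h_x^{-1}A_x,\qquad \pi^M(c_v+s_vG_v)\in O_v
\]
for all $x\in S$ and all $v$. The $h_x$ cut out a relative effective Cartier divisor
$\Delta$ on $\cX$. The sheaf $\cO(\Delta)/\pi^N$ is the kernel of \eqref{eq:patch}
with $A_x$ replaced by $h_x^{-1}A_x$. The displayed elements agree in every $B_q$. By
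the theorem on formal functions they come from a section of $\cO_\cX(\Delta)$.
Dividing by $\pi^M$, we obtain a map $\varphi:\cX_K\to\PP^1_K$ whose expansion at
$x\in S$ is $\varphi_x$, and with $u_v\circ\varphi=G_v$.

So $\varphi$ is generically \'etale and reduces to $f$. By \eqref{eq:disc} it has the
required values and multiplicities at the $x_i$. We compute the surpluses by counting
poles. For $x\notin S$ the function $G_v$ is regular, so $\sigma_x=0$. By
\eqref{eq:disc} we have $\sigma_{x_0}=d-\tdeg_\ell f$, and $\sigma_x=\delta_x$ at the
other smooth points of $S$. By \eqref{eq:annulus} and \eqref{eq:ZP} we have
$\sigma_e=\delta_e^\ell$. Now \eqref{eq:degree} gives $\deg\varphi=d$.
\end{proof}

\section{Inseparable limits}\label{sec:insep}

In this section $0<p\le d$. We first construct a curve that carries all the marked
points.

\begin{lemma}\label{lem:base}
For every sufficiently large $\gamma$ there is an irreducible stable curve
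$(C_\gamma,\bx,q)$ of arithmetic genus $\gamma$ with a separable map to $\PP^1$ of
degree $d$, totally ramified at $q$, for which all $\delta_e$ and $\delta_{x_i}$
vanish.
\end{lemma}

\begin{proof}
Choose distinct $b_1,\dots,b_r,c,c'\in k$ and monic polynomials $Q_b(z)$ of degree
$d$, one for each of these values $b$, as follows. The polynomial $Q_{b_j}$ has
distinct roots of multiplicities $m_i$, $i\in I_j$, and possibly other roots. The
polynomial $Q_{c'}$ is separable, and $Q_c=z^d$. By interpolation there is
$Q\in k[u,z]$, monic of degree $d$ in $z$, with
$Q\equiv Q_b(z)+(u-b)\bmod(u-b)^2$ for each $b$. The curve $Q=0$ is irreducible by
Eisenstein's criterion at $c$, and it is smooth along these fibers. On its smooth
projective model the function $u$ is separable and has the required multiplicities.
Finally we glue pairs of points lying in general fibers of $u$. Each gluing raises the
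genus by one and creates a node with $\delta_e=0$.
\end{proof}

A \emph{tail} is a connected subcurve meeting its complement in a single node.

\begin{lemma}\label{lem:tails}
In any characteristic, suppose $X$ consists of a smooth rational component $X_0$ and
tails attached to it, of which at least $2d-1$ are unmarked and of positive arithmetic
genus. Then every separable twistable map on $X$ has total degree greater than $d$.
\end{lemma}

\begin{proof}
Suppose $\tdeg f\le d$. Then $d_0:=\deg f_0\le d$ by Lemma~\ref{lem:virtual}. We have
\[
\tdeg f=d_0+\sum_W\big(\tdeg f|_W+\delta_{e(W)}\big),
\]
where $W$ runs over the tails and $e(W)$ is the attaching node. Every summand is
non-negative, by Lemma~\ref{lem:virtual} applied to $W$. If $W$ is unmarked of positive
genus, then $\tdeg f|_W\ge2$. Indeed, otherwise Lemma~\ref{lem:lengths} and
Proposition~\ref{prop:suff} would give a smoothing of $W$ with a map of degree one to
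$\PP^1$. If moreover $f_0$ is unramified at $e(W)$, then $\delta_{e(W)}\ge-1$ and the
summand is positive. As $f_0$ has at most $2d_0-2$ ramification points, we get
$\tdeg f\ge d_0+(2d-1)-(2d_0-2)>d$.
\end{proof}

\begin{proposition}\label{prop:notnec}
For all large $g$, the closure of $\HH_k$ contains a curve as in
Lemma~\ref{lem:tails}.
\end{proposition}

\begin{proof}
We use a degeneration of Artin--Schreier curves, analogous to the reductions of
$p$-cyclic covers studied by Raynaud \cite{Ray}. Over $k[[\pi]]$ consider the degree
$p$ cover $\mathcal Y$ of the $y$-line given by
\[
z^p-\pi z=y^{2dp-1}+y .
\]
In the coordinates $y_1=1/y$, $z_1=z/y^{2d}$ at infinity its equation is
$z_1^p-\pi y_1^{2d(p-1)}z_1=y_1+y_1^{2dp-1}$. So $\mathcal Y$ is smooth along the
section $q'=\{y_1=z_1=0\}$. The generic fiber is smooth, and on it $y$ is separable with
a single pole, of order $p$, at $q'$. The special fiber is integral and purely
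inseparable over $\PP^1$, hence rational and unibranch. Its singular points lie over the
roots of the derivative $1-y^{2dp-2}$. There are at least $dp-1\geq2d-1$ of them.

After base change, choose a semistable model dominating the normal surface $\mathcal Y$
and isomorphic to it over the smooth locus. Over each singular point lies a connected
curve meeting the rational strict transform in one point. It has positive genus, since a
tail of genus zero contracts to a smooth point. Thus the stable limit of
$(\mathcal Y_K,q')$ is a line containing $q'$ with at least $2d-1$ tails of positive
genus.

Now glue $q'$ to the point $q$ of $C_\gamma$. On the generic fiber, the map of
Lemma~\ref{lem:base} and the function $y$ define a separable twistable map to two lines,
glued at the images of $q$ and $q'$. Its total degree is $d+p-\min(d,p)=d$. By
Lemma~\ref{lem:lengths} and Proposition~\ref{prop:suff}, applied over $\overline K$, the
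generic fiber lies in the closure of $\HH_k$. Hence so does its stable limit. Varying
$\gamma$ gives all large $g$.
\end{proof}

\begin{proposition}\label{prop:notsuff}
If $p\ge3$ or $d\ge4$, then for all large $g$ some stable curve over $k$ admits a
twistable map of total degree $d$ but is not in the closure of $\HH_\QQ$.
\end{proposition}

\begin{proof}
There is a power $p^c$ with $3\le p^c\le d$. Attach $\PP^1$ at $\infty$ to the point $q$
of $C_\gamma$, and equip it with the map $z^{p^c}$, which has multiplicity $p^c$
everywhere. At $s$ arbitrary further points of $\PP^1$ attach arbitrary smooth pointed
curves of genus two. Each of them has a non-constant function whose only pole is at the
node, of order at most $3$. Give each component its own target line, and glue these lines
according to the nodes. The degree of each added map is cancelled by $\delta_e$ at its
attaching node, so the total degree is $d$.

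These curves have genus $g=\gamma+2s$ and form a family of dimension $5s-2$. Counting
branch points gives $\dim\HH_\QQ\le2g+2d-5+n$. The same bound holds for every fiber of
its closure over $\ZZ$. For two fixed consecutive values of $\gamma$ and large $s$, this
bound is less than $5s-2$.
\end{proof}

\section{The proof of the Main theorem}\label{sec:proof}

\begin{proof}[Proof of the Main theorem]
Assume (1), and choose lengths with $\tdeg_\ell f=\tdeg f$ by Lemma~\ref{lem:lengths}.
Proposition~\ref{prop:suff} with $R=k[[\pi]]$ gives (2). The same proposition gives (3),
where for $p>0$ we take $R$ to be the ring of Witt vectors of $k$. Every curve in
$\HH_k$ satisfies (1), hence (3). Since (3) is a closed condition, (2) implies (3).

Assume (3). Choose a curve germ through the origin of the universal deformation space of
$(X,\bx)$, with generic point in the constructible set $\HH_\QQ$, and normalize it. This
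gives a smoothing over a complete discrete valuation ring with residue field $k$. (If $X$
itself lies in $\HH_\QQ$, take the constant family.) Proposition~\ref{prop:nec} and
Lemma~\ref{lem:lengths} give (4).

If $\tdeg f\le d$, then $\deg f_v\le d$ for all $v$ by Lemma~\ref{lem:virtual}. For $p=0$
or $p>d$ the map $f$ is therefore separable, and (4) implies (1). The statements for
$0<p\le d$ follow from Lemma~\ref{lem:tails} and Propositions~\ref{prop:notnec}
and~\ref{prop:notsuff}.
\end{proof}

The closure does not change if, in the definition of $\HH$, we allow
$\mult_{x_i}\varphi\ge m_i$ and let the $b_j$ coincide. Indeed, moving coincident $b_j$
to distinct points of an attached line gives a twistable map of total degree $d$. This
justifies our treatment of entries $\mu_i=0$.

By Lemmas~\ref{lem:virtual} and~\ref{lem:lengths} we have $\deg f_v\le\tdeg_\ell f$. So
Propositions~\ref{prop:nec} and~\ref{prop:suff} also give the following refinement.

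\begin{theorem}\label{thm:metric}
Assume $p=0$ or $p>d$. Let $K$ be a complete discretely valued field with residue field
$k$, and assign lengths $\ell_e\in\QQ_{>0}$ to the nodes of a stable curve $(X,\bx)$.
Some curve in $\HH(\overline K)$ has stable reduction $(X,\bx)$ with thicknesses $\ell$
if and only if there is a twistable map, with lengths on $T$, such that
$\tdeg_\ell f\le d$.\qed
\end{theorem}

\section{Admissible covers versus stable covers}\label{sec:covers}

In an admissible cover the target degenerates whenever two branch points collide. For the
weighted covers of \cite{Deo} it degenerates when too many collide, and the source may
acquire singularities worse than nodes. We let the target degenerate only as far as the
source requires, as in Liu's minimal models of covers \cite{Liu06}. We work over
$\ZZ[1/d!]$. Twisted curves \cite{AV} are balanced and have stack structure only at
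nodes. A component of a pointed nodal curve is \emph{stable} if its normalization, marked
by all special points, is stable.

\begin{definition}\label{def:cover}
A \emph{twisted cover} is a representable finite flat map $\varphi:\cC\to\cT$ of degree
$d$ between families of connected twisted curves of genus $g$ and $0$, together with
disjoint sections $x_i$ of the smooth locus of $\cC$, such that:
\begin{enumerate}
\item $\varphi$ is \'etale over each node of $\cT$, and the stabilizer of the node acts
faithfully on the fiber;
\item the $x_i$ with $i\in I_j$ have a common image $b_j$, and
$\varphi^*b_j\ge\sum_{i\in I_j}m_ix_i$.
\end{enumerate}
A component of a geometric fiber of $\cT$ is \emph{superfluous} if no stable component of
$(\cC,\bx)$ lies over it. The cover is \emph{stable} if there are no superfluous
components. We write $\SC$ for the stack of stable covers. Its \emph{interior} is the
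locus where $\cC$ is smooth.
\end{definition}

Note that nodes of $\cC$ may lie over smooth points of $\cT$. Write $\varphi:C\to T$ for
the map of coarse spaces of a geometric fiber. Call a connected subcurve
$\Theta\subsetneq T$ \emph{contractible} if every connected component of
$\varphi^{-1}(\Theta)$ has arithmetic genus zero and contains at most two points that are
marked or attach it to the rest of $C$.

\begin{lemma}\label{lem:superfluous}
A superfluous component is contractible. Conversely, every contractible subcurve contains
a superfluous component.
\end{lemma}

\begin{proof}
Let $T_0$ be superfluous. Since $C$ has a stable component, $T_0\ne T$. Each component
over $T_0$ is rational, has an attaching node, and has at most one other special point.
So each connected component of $\varphi^{-1}(T_0)$ is a line or a chain of two lines, and
$T_0$ is contractible.

Let $\Theta$ be contractible. It has one or two attaching nodes. Let $T_0\subseteq\Theta$
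be a component containing only one node of $T$, if there is one. Otherwise $\Theta$ is a
chain attached at both ends, and we let $T_0$ be any of its components. In both cases,
leaving $T_0$ through any of its nodes leads to an attaching node of $\Theta$.

Let $C_0$ be a component over $T_0$, and let $\Theta'$ be the connected component of
$\varphi^{-1}(\Theta)$ containing it. Suppose $C_0$ meets another component $C_1$ of
$\Theta'$ at $y$. There is a chain of components leading from $\varphi(C_1)$ to an
attaching node of $\Theta$ without crossing a node at $\varphi(y)$. Lifting it, we find
an attaching node in the part of the tree $\Theta'$ cut off by $y$. Thus distinct special
points of $C_0$ give distinct marked or attaching points of $\Theta'$. So $C_0$ is a line
with at most two special points.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cpt}]
\emph{Algebraicity.} Twisted curves and the maps between them form algebraic stacks,
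locally of finite type \cite{Ols06,Ols07}. Conditions (1) and (2) are locally closed. The
unstable locus is constructible. A contractible subcurve specializes to a contractible
subcurve, so the unstable locus is closed by Lemma~\ref{lem:superfluous}. Hence $\SC$ is
algebraic. An infinitesimal automorphism is a compatible pair of vector fields on $\cC$
and $\cT$. It vanishes on the stable components of $\cC$. Since $\varphi$ is generically
\'etale, it vanishes on all of $\cT$, and then on $\cC$. So $\SC$ is Deligne--Mumford.

\emph{Boundedness.} The section $d\varphi$ of
$\omega_\cC\otimes\varphi^*\omega_\cT^{-1}$ shows that there are at most $2g-2+2d$ branch
points. A component of $T$ with at most two nodes must contain a branch point or some
$b_j$. Otherwise the components over it are tame covers of $\PP^1$ branched over at most
two points, and it is superfluous. This bounds the number of components of $T$ and of
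$C$. The stabilizer orders divide $d!$, so $\SC$ is of finite type.

\emph{Smoothness.} Take a cover over an Artinian local ring $A$ with algebraically closed
residue field, and a small extension $A'\to A$. Prescribe lifts of the smoothing
parameters of the twisted nodes of $\cT$, and of those nodes of $\cC$ that lie over smooth
points. Lift $\cT$ accordingly, and lift the $b_j$. Away from the branch points and the
$b_j$ the cover is \'etale, so it lifts uniquely.

At a point over one of the remaining finitely many points of $\cT$, the complete local
ring of $\cC$ is $A[[z]]$ or $A[[z,z']]/(zz'-t)$. The map is given by one element
$u\circ\varphi$ of this ring, where $u$ is a local coordinate on $\cT$. Lift the ring,
with the prescribed $t$, and lift this element. At $x_i=\{z=0\}$ the element has the form
$u(b_j)+z^{m_i}h$, and we lift it in that form. The local lifts are finite flat over
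$A'[[u]]$ and \'etale over $A'((u))$. So they glue to the \'etale lift, as in
\eqref{eq:patch}. Thus $\SC$ is smooth, and the smoothing parameters are part of a system
of relative coordinates. Their product defines the boundary.

\emph{Properness.} The interior is dense, so it suffices to check the valuative criterion
for covers with smooth generic fiber. Consider \emph{models} of such a cover, by which we
mean finite maps of semistable models in which the $x_i$ are disjoint smooth sections.
Over a node of the target, a model has the form $(z,z')\mapsto(z^m,z'^m)$ with $m\le d$.
After base change it therefore comes from a unique twisted cover, whose stabilizer order
at the node is the least common multiple of these $m$, see \cite[\S4]{ACV}. It remains to
show that, after base change, there is exactly one stable model.

Admissible covers provide a model after base change. By marking more points of the target,
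they provide a model dominating any two given ones. If a model has a superfluous
component, we contract it together with its preimage. By Lemma~\ref{lem:superfluous} the
result is again a model. Repeating this proves existence.

For uniqueness, let a model dominate two stable ones. Contractions create no new special
points on surviving components. So a superfluous component is contracted in both stable
models, and after contracting it our model still dominates both. We may therefore assume
that the dominating model is stable. A positive-dimensional fiber of either map of targets
would be contractible, contradicting Lemma~\ref{lem:superfluous}. So the three targets
agree. The sources agree too, being their normalizations in the function field of the
generic fiber.

\emph{The image.} The image of the interior contains $\HH$. It lies in the closure of
$\HH$ by the observation following the proof of the Main theorem. Since the interior is
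dense in each fiber and $\SC$ is proper, the image of $\SC$ is this closure. Finally
suppose that $(d,\mathbf m)$ comes from $\mu$. A family in the interior is then a map to a
$\PP^1$-bundle with two disjoint sections, whose pullbacks are the positive and negative
parts of $\sum\mu_ix_i$. Such a map exists exactly when $\cO(\sum\mu_ix_i)$ is pulled back
from the base, and it is then unique up to unique isomorphism. So the interior is
$\DR_g(\mu)$.
\end{proof}

\section{Examples}

\begin{example}[Gonality]
Let $n=0$ and $p=0$. The gonality of a stable curve is the least $d$ for which it is a
limit of smooth curves with a map of degree $d$ to $\PP^1$. By the Main theorem it equals
$\min_f\tdeg f$.

Suppose $X$ has two smooth components, meeting in any number of nodes $(q_e,q_e')$. The
two target lines either coincide or not. So the gonality is the minimum, over non-constant
rational functions $f_1$ and $f_2$ on the components, of the two numbers
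\begin{gather*}
\deg f_1+\deg f_2+\#\{e:f_1(q_e)\ne f_2(q_e')\},\\
\deg f_1+\deg f_2-\sum_e\min(a_e,a_e')+\#\{e:a_e=a_e'=0\}.
\end{gather*}
Here $a_e,a'_e\geq0$ are the pole orders of $f_1$ at $q_e$ and of $f_2$ at $q_e'$.
\end{example}

\begin{example}[Double ramification loci]
Let $\mu$ have no zero entries, and write $b_0,b_\infty$ for the two marked points of $T$.
Fix a level function on the dual graph. Add a vertex $*$ below all levels, and join it by
an edge to each marked zero. Let $\Gamma_{\le i}$ and $\Gamma_{<i}$ be the subgraphs of
the indicated levels. The conditions of \cite{Ben} on non-constant rational functions
$f_v$ can be stated as follows.
\begin{enumerate}
\item[(B1)] We have $\ord_{x_i}f=\mu_i$. All other poles are at nodes. On a component with
a marked zero, all other zeros are at nodes.
\item[(B2)] If a branch $q'$ of a node is a pole, then the other branch $q$ has higher
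level and $\mult_qf\geq\mult_{q'}f$.
\item[(B3)] After adding constants to the $f_v$ on components without marked zeros, $f$
has equal values on the two branches of each horizontal node. Moreover, for each level $i$
and each connected component $\Lambda$ of $\Gamma_{<i}$, it takes a single value
$c_\Lambda$ at all points of level $i$ whose edge leads into $\Lambda$.
\end{enumerate}
Condition (B3) expresses the vanishing of the evaluation morphisms. Indeed, the evaluation
morphism of level $i$ pairs the cycles of $\Gamma_{\le i}$ with the cochain of values of
$f$ on level $i$. It vanishes exactly when this cochain is a coboundary.
\end{example}

\begin{proposition}\label{prop:DR}
A stable curve admits a twistable map with $\tdeg f\le d$ if and only if it admits a level
function and functions satisfying \textup{(B1)--(B3)}. Hence Benirschke's description of
the closure of $\DR_g(\mu)$ holds whenever $p=0$ or $p>d=\frac12\sum|\mu_i|$.
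\end{proposition}

\begin{proof}
Assume (B1)--(B3). Let $i$ range over all levels and one further level below them. Take a
copy of $\PP^1$ for each $i$ and each connected component of $\Gamma_{\le i}$. It serves
as the target of the vertices of level $i$ in that component. If $\Lambda$ is a component
of $\Gamma_{<i}$ contained in it, attach the point $\infty$ on the line of $\Lambda$ to the
point $c_\Lambda$, through an intermediate line shared by all $\Lambda$ with the same
value. Put $b_\infty=\infty$ on the top line, and put $b_0$ on the lowest line, which
belongs to $\{*\}$. At a vertical node the upper branch points to the lower target, and
$-\delta_e$ is the pole order on the lower branch. All other $\delta_x$ vanish. So
$N_x(b_\infty)$ equals $|\mu_i|$ at the marked poles and $0$ elsewhere, and $\tdeg f=d$.

Conversely let $\tdeg f\le d$. By Lemma~\ref{lem:virtual}, $N_x(b_\infty)$ equals
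$|\mu_i|$ at the marked poles and vanishes elsewhere, and similarly for $b_0$. Hence
$\delta_{x_i}=0$, and each marked point points to exactly one of $b_0,b_\infty$, with
multiplicity $|\mu_i|$. No unmarked smooth point points to either. Choose coordinates on
the lines of $T$ such that $\rho_v(b_\infty)=\infty$, and $\rho_v(b_0)=0$ whenever these
two points differ. This gives (B1).

Root $T$ at $b_\infty$, and let the level of $v$ be minus the depth of $T_v$. At a node,
the equation $N_e(b_\infty)=0$ leaves two possibilities. Either $T_v=T_{v'}$ and
$f(q)=f(q')\ne\infty$, or, up to symmetry, $T_{v'}$ is a descendant of $T_v$ and
$a_e\ge\max(a_e',1)$. This gives (B2) and the first part of (B3). The components with a
marked zero map to the chain from $b_\infty$ to $b_0$. So if we send $*$ to $b_0$, each
component $\Lambda$ of $\Gamma_{<i}$ maps to $b_0$ or into a single subtree below level
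$i$. All points of level $i$ whose edge leads into $\Lambda$ point to this image, which
gives the rest of (B3).
\end{proof}

\end{document}
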